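\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{The}[subsection]{Theorem}
\newtheorem{Pro}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[subsection]{Definition}
\newtheorem{Hyp}[subsection]{Assumption}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Example}[subsection]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\varOmega}
\newcommand{\cW}{\overline{\varOmega}}
\newcommand{\cE}{\mathscr E}
\newcommand{\cN}{\mathscr N}
\newcommand{\cU}{\mathscr U}
\newcommand{\cA}{\mathscr A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Step}[2]{\par\smallskip\noindent\emph{Step #1: #2.}\ }
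\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}

\title[Gradient recovery on anisotropic meshes]{Gradient recovery on anisotropic meshes\\ for elliptic and parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that gradient recovery (ZZ) estimators bound the energy error, up to data oscillation, on anisotropic simplicial meshes satisfying the maximum angle condition. The result holds in every dimension and for every polynomial degree. Its constant is independent of the aspect ratios, and it involves neither superconvergence nor a matching function. We assume that neighbouring elements have comparable shapes and that the mesh is locally resolved along its long directions. The angle condition cannot be dropped.

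As an application we obtain upper and lower error bounds for the backward Euler scheme for the heat equation, on anisotropic meshes that may change at every timestep.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{gradient recovery estimators} of Zienkiewicz and Zhu \cite{ZZ87,ZZ92}, or \emph{ZZ estimators}, measure how far the computed gradient is from a smoothed copy of itself. They are cheap and do not refer to the equation. Lakkis and Pryer \cite{LP} derived error bounds of this kind for the fully discrete heat equation. The elliptic ZZ bound is a standing assumption in their analysis, and they note that recovery is observed to work even on meshes of poor shape regularity. For shape-regular meshes, reliability is well understood \cite{Rod,CB,BC,FV}. But layers, fronts and edge singularities call for stretched elements, and there the theory has lagged behind the practice.

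A~priori, a lower bound on the angles is not needed: it is enough to keep them away from $\pi$ \cite{BA,Jamet,Krizek,Apel}. The a~posteriori counterpart for ZZ estimators has been available only at a price. The bounds of Kunert and Nicaise \cite{KN}, for triangles and tetrahedra, contain the \emph{matching function} of \cite{Kunert}. This factor depends on the unknown error and can be as large as the aspect ratio. The anisotropic estimators of \cite{Picasso,MP} are justified by assuming that the recovered gradient is more accurate than the computed one, and the superconvergence theorem of \cite{Cao} needs adjacent triangles to form approximate parallelograms. A recent comparative study \cite{CDLT} lists ZZ estimators as having no guarantee on distorted meshes. Equilibrated fluxes do give an upper bound there, but their efficiency may degenerate.

The work closest to ours is Kopteva's. For linear elements in the plane she removed the matching function from residual estimates, under the maximum angle condition and a local orientation condition \cite{Kop17}. Her general bound contains the load weighted by the \emph{long} side of each element. She reduces this term to data oscillation under further conditions on chains of thin triangles \cite{Kop17}, or for a scheme with a special quadrature \cite{KopFlux}. Matching lower bounds on partially structured meshes are in \cite{Kop20}. To our knowledge nothing comparable is known for tetrahedra, or for higher degrees.

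The aim of this paper is to close that gap. For linear elements and the Poisson problem our main result reads
\begin{equation}
\label{eq:intro}
\Norm{\nabla(u-U)}\le C\bigl(\Norm{\nabla U-G\nabla U}+\osc[f]\bigr).
\end{equation}
Here $G$ is plain nodal averaging and $\osc[f]$ is the usual patchwise data oscillation. This is the classical shape-regular estimate, but $C$ no longer depends on the aspect ratios, in any dimension. For higher degrees the estimator is the misfit of patch recovery. We deduce \eqref{eq:intro} from Theorem~\ref{thm:main}, which concerns an arbitrary flux in discrete equilibrium and so applies to other equations as well.

Our main tool is an induction over the $d$ length scales of the elements. The angle condition forces the shape of the elements to vary in a Lipschitz manner (Lemma~\ref{lem:stars}). Hence the mesh is locally foliated by leaves that follow its long directions. If the estimator is small, the residual is nearly a polynomial along each leaf, and Galerkin orthogonality makes this polynomial small. The need to treat whole bundles of thin elements together was recognised by Kopteva. The link between angle conditions and Lipschitz metrics is due to Mirebeau \cite{Mirebeau}. Pulling back along small mesh-dependent displacements is familiar from smoothed projections \cite{CW}.

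The result has limits. We treat convex polytopes and suitable unions of them, such as L-shaped prisms and the Fichera corner. Unlike Kopteva, we do not allow abrupt changes of thickness, and we do not treat singular perturbations. Our lower bounds hold up to a higher order approximation error, as is customary for recovery. We make no claim of asymptotic exactness.

The paper is organised as follows. In \S\ref{sec:setup} we describe the meshes and the estimators, and in \S\ref{sec:geometry} we study the geometry of these meshes. The main theorem is proved in \S\ref{sec:main}. It is applied to the elliptic problem in \S\ref{sec:elliptic} and to the fully discrete heat equation in \S\ref{sec:heat}.

\section{Set up}
\label{sec:setup}

\subsection{The model problem}
Let $\W\subset\R^d$, $d\ge2$, be a bounded open convex polytope; convexity is relaxed in Corollary~\ref{cor:nonconvex}. We write $(\cdot,\cdot)$ and $\Norm\cdot$ for the inner product and norm of $L_2(\W)$, and $\Norm\cdot_S$ for the norm of $L_2(S)$. The norm dual to $\Norm{\nabla\cdot}$ on $H^1_0(\W)$ is $\Norm\cdot_{-1}$. Functions in $H^1_0(\W)$ are extended by zero. We consider $-\Delta u=f$ and $\partial_tu-\Delta u=f$, with $u=0$ on $\partial\W$.

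Let $B$ be the closed Euclidean unit ball and $d_\W=\dist(\cdot,\partial\W)$. By convexity $d_\W$ is concave on $\cW$, and Hardy's inequality holds in the form \cite{MMP}
\begin{equation}
\label{eq:hardy}
\Norm{v/d_\W}\le2\Norm{\nabla v}\qquad\forall\,v\in H^1_0(\W).
\end{equation}

\subsection{Spatial discretisation}
Consider a conforming partition of $\cW$ into closed simplices. For $p\ge1$, let $\V\subset H^1_0(\W)$ be the space of continuous piecewise polynomials of degree at most $p$. A vertex $z$ has the piecewise affine hat function $\varphi_z$ and the \emph{star} $\omega_z=\supp\varphi_z$. The piecewise affine Lagrange interpolator, without boundary conditions, is $I$. Two elements \emph{touch} if they intersect. We write $\cN_n(T)$ for the union of the elements \emph{within $n$ layers} of $T$, that is, reached from $T$ in at most $n$ steps between touching elements.

The size and shape of $T$ are encoded in the symmetric convex set $K_T=T-T$. By John's theorem, if $\kappa\ge\sqrt d$ there are an orthonormal basis $e_1,\dots,e_d$ and lengths $h_1\ge\dots\ge h_d$ such that
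\[
\kappa^{-1}\varPi_T\subset K_T\subset\kappa\varPi_T,\qquad
\varPi_T:=\Bigl\{\sum_{i=1}^d t_ih_ie_i:\ |t_i|\le1\Bigr\}.
\]
For each $T$ we fix any such \emph{frame}. The ratios $h_i/h_j$ are unrestricted.

\begin{Hyp}[admissible meshes]
\label{hyp}
There are constants $\kappa,\varLambda$ and an integer $L\ge1$ such that, for every element $T$:
\begin{itemize}
\item[(M1)] \emph{Comparable neighbours.} $K_{T'}\subset\kappa K_T$ whenever $T'$ touches $T$.
\item[(M2)] \emph{Maximum angle condition.} Every affine function $v$ satisfies
\[
|\nabla v|\le\varLambda\max_{z\ne\tilde z\text{ vertices of }T}\frac{|v(z)-v(\tilde z)|}{|z-\tilde z|}.
\]
\item[(M3)] \emph{Resolution along the long directions.} $\cN_L(T)$ contains a vertex lying in $\W$. Moreover, for each $k<d$ with $Lh_{k+1}\le h_k$ there is a $k$-dimensional box
\[
Q=x_Q+\Bigl\{\sum_{i=1}^k t_ih_ie_i:\ |t_i|\le r\Bigr\},\qquad r\ge1/L,
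\]
such that $Q+L^{-1}K_T\subset\cN_L(T)$, and every element touching an element that meets $Q$ has width at most $\epsilon_0rh_i$ in the direction $e_i$, for $i=1,\dots,k$.
\end{itemize}
The number $\epsilon_0>0$ depends only on $d$ and $p$; it is fixed in Step~6 of Proposition~\ref{pro:step}.
\end{Hyp}

\begin{Rem}[on the assumption]
Condition (M1) is the usual one in anisotropic a~posteriori analysis, and (M2) is Jamet's form of the maximum angle condition \cite{Jamet}. Condition (M3) asks that, somewhere near a stretched element, a fixed number of elements lie side by side in its long directions. Its second part is void for shape-regular meshes, and it does not restrict the grading in the short directions. Some such condition is necessary, since $U=0$ on a mesh without interior nodes.

The assumption covers the standard simplicial subdivisions of the following meshes, once they have enough cells: algebraically graded tensor-product grids; prismatic meshes graded towards an edge; and boundary layer meshes over a quasi-uniform base, with any bounded stretching factor between layers. No product structure, symmetry or alignment with the solution is assumed.
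\end{Rem}

We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$ with $C$ depending only on $d,p,\kappa,\varLambda,L$, and $a\approx b$ for two-sided bounds. The same notation is used for inclusions of symmetric convex sets. Constants called $c,C,c_i,C_i$ have the same dependence.

By (M1), for fixed $n$, the affine map taking $\varPi_T$ to a cube turns $\cN_n(T)$ into a shape-regular, quasi-uniform mesh with boundedly many elements. In particular the $L_2$ norms of a polynomial of fixed degree over any two of these elements are comparable. We use this without further comment.

\begin{Defn}[recovery estimator and oscillation]
For $q\in L_2(\W)^d$ and $g\in L_2(\W)$, let
\[
\cE[q]^2:=\sum_z\min_{P\in\PP_p^d}\Norm{q-P}_{\omega_z}^2,\qquad
\osc[g]^2:=\sum_z(\diam\omega_z)^2\min_{P\in\PP_{p-1}}\Norm{g-P}_{\omega_z}^2,
\]
where $z$ runs over all vertices. Thus $\cE[\nabla U]$ is the misfit of least squares patch recovery. It is a seminorm, and $\cE[q]\le\sqrt{d+1}\Norm q$. For $p=1$ we also use the nodal average $Gq:=\sum_z\varphi_z\,|\omega_z|^{-1}\int_{\omega_z}q$.
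\end{Defn}

\begin{Lem}[nodal averaging]
\label{lem:average}
Let $p=1$ and let $q$ be piecewise constant. Then $\cE[q]\lesssim\Norm{q-\sigma}$ for every continuous piecewise affine field $\sigma$, and $\Norm{q-Gq}\lesssim\cE[q]$.
\end{Lem}

\begin{proof}
The element mass matrix gives $\sum_z\Norm{q-\sigma(z)}_{\omega_z}^2\le(d+1)(d+2)\Norm{q-\sigma}^2$. Conversely, $\Norm{q-Gq}^2\le\sum_z\Norm{q-Gq(z)}^2_{\omega_z}$, and $Gq(z)$ is the best constant on $\omega_z$. If $P$ is affine, with mean $\bar P$ on some $T\subset\omega_z$, then $\Norm{P-\bar P}_{\omega_z}\lesssim\Norm{P-\bar P}_T\le\Norm{P-q}_T$. So the best constant is, up to a factor, as good as the best affine field.
\end{proof}

\section{The geometry of admissible meshes}
\label{sec:geometry}

\subsection{Elementary facts}
If $z$ is a vertex of $T$ and $a\in K_T$, then (M1) gives $|a\cdot\nabla\varphi_z|\le\kappa$ almost everywhere in $\W$. At each point some hat function is at least $1/(d+1)$. As $\W$ is convex, there is $c_0>0$ such that
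\begin{equation}
\label{eq:layer}
x\in T,\quad\tilde x\in\cW,\quad\tilde x-x\in c_0K_T\quad\Longrightarrow\quad\tilde x\in\cN_1(T).
\end{equation}
For the same reason, a curve in $\cW$ whose velocity lies in $CK_T$ while it is in $T$ crosses boundedly many layers in bounded time.

If $y+cK_T\subset\cW$ and $\tilde y\in\cW\cap(y+CK_T)$, then $y$ lies between $\tilde y$ and the point $y-(c/C)(\tilde y-y)\in\cW$. By concavity,
\begin{equation}
\label{eq:concave}
d_\W(y)\ge\frac c{c+C}\,d_\W(\tilde y).
\end{equation}
This applies to the barycentre $\bar x_T$, because $\bar x_T+K_T/(d+1)\subset T$.

Let $N_z$ consist of the vertex $z$ and its neighbours. The next lemma turns the angle condition into a statement about the whole mesh.

\begin{Lem}[stars move in a Lipschitz manner]
\label{lem:stars}
If $z\tilde z$ is an edge, the Hausdorff distance between $N_z$ and $N_{\tilde z}$ is $O(|z-\tilde z|)$.
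\end{Lem}

\begin{proof}
Let $y\in N_z\setminus\{z\}$ and $\theta=1/(2\kappa(1+\kappa))$. Put
\[
x=z+\theta(y-z),\qquad\tilde x=\tilde z+\theta(y-\tilde z).
\]
If $T$ contains $z\tilde z$, then $y-\tilde z\in(1+\kappa)K_T$, so $\varphi_{\tilde z}(\tilde x)\ge1/2$. Hence $\tilde x$ lies in an element with all its vertices in $N_{\tilde z}$. The function $F=\dist(\cdot,N_{\tilde z})$ therefore has $IF(\tilde x)=0$, while $IF(x)\ge\theta F(y)$. By (M2), $IF$ is $\varLambda$-Lipschitz. Thus $F(y)\le\varLambda|x-\tilde x|/\theta\le\varLambda|z-\tilde z|/\theta$. Since also $z\in N_{\tilde z}$, the claim follows by symmetry.
\end{proof}

\begin{Defn}[tempered functions]
\label{def:tempered}
A positive, continuous, piecewise affine function $F$ is \emph{tempered} if $|F(z)-F(\tilde z)|\lesssim|z-\tilde z|$ and $F(z)\approx F(\tilde z)$ on every edge. By (M2) it is then Lipschitz on $\cW$. Put
\[
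S_z:=\conv N_z,\qquad K_z:=S_z-S_z,\qquad K(x):=\sum_z\varphi_z(x)K_z .
\]
Then $K_T\subset K(x)\subset2\kappa K_T$ for $x\in T$. By Lemma~\ref{lem:stars} the following functions are tempered.
\begin{itemize}
\item[(a)] The support function $w(x,\xi)=\max_{a\in K(x)}a\cdot\xi$, for each unit vector $\xi$.
\item[(b)] For $j=1,\dots,d$, the function $H_j$ with nodal values
\[
H_j(z)=\min_{\dim E=j-1}\ \max_{a\in K_z}\dist(a,E),
\]
where $E$ runs over linear subspaces. On each element $H_j\approx h_j$.
\item[(c)] The function $D$ with nodal values $D(z)=\max_{S_z}d_\W$. It satisfies $d_\W\le D$, and $D\approx d_\W(\bar x_T)$ on $T$ by \eqref{eq:concave}.
\end{itemize}
\end{Defn}

\begin{Lem}[slow variation]
\label{lem:slow}
There is $c_1>0$ with the following property. Let $x,\tilde x\in\cW$, $s>0$, $0<t\le c_1$ and $\tilde x-x\in t(K(x)+sB)$. Then every tempered $F$ satisfies
\[
|F(\tilde x)-F(x)|\lesssim t\,(F(x)+s).
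\]
\end{Lem}

\begin{proof}
On an element $T$ we have $|\nabla F|\lesssim1$, and $|a\cdot\nabla F|\lesssim F$ for $a\in K_T$. Let $y$ move along the segment from $x$ to $\tilde x$ in unit time. As long as $K(x)+sB\subset2(K(y)+sB)$, the derivative of $F(y)$ is $O(t(F(y)+s))$, and Gronwall's lemma gives the claimed bound at $y$. Applied to $F=w(\cdot,\xi)$, this bound keeps the inclusion strict if $c_1$ is small. So the inclusion persists up to $\tilde x$.
\end{proof}

\section{Recovery controls the residual}
\label{sec:main}

The main result of the paper is the following.

\begin{The}[residual bound by recovery]
\label{thm:main}
Let the mesh satisfy Assumption~\ref{hyp}. Let $q\in L_2(\W)^d$ and $g\in L_2(\W)$, and suppose that the functional
\[
\ell(v):=(g,v)-(q,\nabla v),\qquad v\in H^1_0(\W),
\]
vanishes on $\V$. Then
\[
\Norm\ell_{-1}\le C\bigl(\cE[q]+\osc[g]\bigr),
\]
where $C$ depends only on $d,p,\kappa,\varLambda$ and $L$.
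\end{The}

\subsection{Plan of the proof}
Put $\eta=\cE[q]+\osc[g]$ and
\[
\mathsf N_k(v):=\Norm{\nabla v}+\Norm{v/H_k},\qquad k=1,\dots,d.
\]
We prove, for $k=d,d-1,\dots,1$ in turn, the statement
\begin{equation}
\tag{$\mathrm P_k$}
|\ell(v)|\lesssim\eta\,\mathsf N_k(v)\qquad\forall\,v\in H^1_0(\W).
\end{equation}
The case $k=d$ is the classical argument. The gap between $\mathsf N_d(v)$ and $\Norm{\nabla v}$ is what produces the matching function in earlier work.

The best polynomials on adjacent stars can be compared on a common element. Chaining these comparisons, we find for each $T$ polynomials $q_T\in\PP_p^d$ and $g_T\in\PP_{p-1}$ such that
\begin{equation}
\label{eq:etaT}
\eta_T:=\Norm{q-q_T}_{\cN_{L+1}(T)}+h_1\Norm{g-g_T}_{\cN_{L+1}(T)}
\quad\text{satisfies}\quad\sum_T\eta_T^2\lesssim\eta^2 .
\end{equation}

\begin{Lem}[the shortest scale]
\label{lem:last}
Statement $(\mathrm P_d)$ holds.
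\end{Lem}

\begin{proof}
Fix $T$ and put $\psi=g_T+\dv q_T\in\PP_{p-1}$. For $v\in H^1_0(\W)$ supported in $\cN_{L+1}(T)$, integration by parts gives
\[
|\ell(v)-(\psi,v)|\lesssim\eta_T\bigl(\Norm{\nabla v}+\Norm v/h_d\bigr).
\]
Take $v=\varphi_y\psi\in\V$, where $y$ is the interior vertex from (M3). An inverse estimate yields $h_d\Norm\psi_{\cN_{L+1}(T)}\lesssim\eta_T$. Hence $|\ell(v)|\lesssim\eta_T\mathsf N_d(v)$ for all $v$ supported in $\cN_{L+1}(T)$. A general $v$ is the sum of the functions $\varphi_zv$, and $|\nabla\varphi_z|\lesssim1/H_d$.
\end{proof}

\begin{Lem}[the residual is polynomial under displacements]
\label{lem:poly}
Let $v\in H^1_0(\W)$. Let $X$ be a vector field on $\R^d$ with Lipschitz constant $O(1)$, such that $X(x)\in CK(x)$ on $\supp v$. Put $\varPsi_s=\mathrm{id}+sX$ and $m=p+d-1$. There are $s_0\approx1$ and a polynomial $\pi$ of degree at most $m$ such that
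\[
|\ell(v\circ\varPsi_s^{-1})-\pi(s)|\lesssim\sum_T\eta_T\bigl(\Norm{\nabla v}_T+\Norm{v/H_1}_T\bigr)
\]
for all $|s|\le s_0$ with $\varPsi_s(\supp v)\subset\cW$. The number $s_0$ depends only on the constants.
\end{Lem}

\begin{proof}
For small $s_0$ the maps $\varPsi_s$ are uniformly bi-Lipschitz, and \eqref{eq:layer} gives $\varPsi_s(T\cap\supp v)\subset\cN_1(T)$. A change of variables gives
\[
\ell(v\circ\varPsi_s^{-1})=\sum_T\int_T(g\circ\varPsi_s)\det(\mathrm D\varPsi_s)\,v-\bigl(\adj(\mathrm D\varPsi_s)\,q\circ\varPsi_s\bigr)\cdot\nabla v .
\]
In the integral over $T$, replace $q,g$ by $q_T,g_T$. The error is as claimed, by \eqref{eq:etaT}. Since $\varPsi_s$ and $\mathrm D\varPsi_s$ are affine in $s$, what remains is a polynomial of degree at most $m$.
\end{proof}

\subsection{Local averages}
Let $M$ be the Hardy--Littlewood maximal operator, which is bounded on $L_2(\R^n)$. For $\psi\in H^1(\R^n)$ we use the pointwise inequality \cite{Hajlasz}
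\begin{equation}
\label{eq:hajlasz}
|\psi(y)-\psi(\tilde y)|\lesssim|y-\tilde y|\bigl(M\nabla\psi(y)+M\nabla\psi(\tilde y)\bigr),
\end{equation}
valid outside a null set. Let $\bar\psi(y,t)=\int\psi(y+t\zeta)\vartheta(\zeta)\dd\zeta$, where $\vartheta$ is a fixed smooth probability density supported in the unit ball. For almost every $y_*$, if $t\approx\tilde t$ and $y,\tilde y$ are within $O(t)$ of $y_*$, then
\begin{equation}
\label{eq:avg}
\begin{gathered}
|\bar\psi(y,t)|\lesssim M\psi(y_*),\qquad
|\bar\psi(y,t)-\psi(y_*)|\lesssim t\,M\nabla\psi(y_*),\\
|\bar\psi(y,t)-\bar\psi(\tilde y,\tilde t)|\lesssim\bigl(|y-\tilde y|+|t-\tilde t|\bigr)M\nabla\psi(y_*).
\end{gathered}
\end{equation}
The second bound follows from Poincar\'e's inequality on dyadic balls about $y_*$. The third follows by differentiating along the segment from $(y,t)$ to $(\tilde y,\tilde t)$.

\begin{Pro}[from one scale to the next]
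\label{pro:step}
For $1\le k\le d-1$, statement $(\mathrm P_{k+1})$ implies $(\mathrm P_k)$.
\end{Pro}

\begin{proof}
We use a parameter $\delta>0$, which is subject to finitely many smallness conditions depending only on the constants. Constants in statements about the position or size of sets, and in $O(\delta)$ terms, are independent of $\delta$. Constants in estimates of norms and of $\ell$ may depend on it.

\Step1{localisation}
By $(\mathrm P_{k+1})$ and the Hahn--Banach theorem there is $\sigma\ge0$ with $\Norm\sigma\lesssim\eta$ such that
\begin{equation}
\label{eq:sigma}
|\ell(v)|\le\int_\W\sigma\,\bigl(|\nabla v|+|v|/H_{k+1}\bigr)\qquad\forall\,v\in H^1_0(\W).
\end{equation}
We enlarge $\sigma$ so that also $\Norm\sigma_T\ge\eta_T$ for all $T$. Let $R$ be the tempered function with nodal values $\min(H_k,D)$, and put $K^*(x)=K(x)+R(x)B$. By \eqref{eq:hardy},
\begin{equation}
\label{eq:hardyR}
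\Norm{v/R}\lesssim\mathsf N_k(v).
\end{equation}

Fix an element $T_0$, with frame $(e_i,h_i)$, and a point $x_0\in T_0$. Put
\[
K_0=K_{T_0},\quad R_0=R(x_0),\quad K_0^*=K_0+R_0B,\quad\cN=\cN_{L+1}(T_0),
\]
and note that $R_0\lesssim h_k$. Let $\cU=\cW\cap(\cN+c_2K_0^*)$, and let $\hat\cU$ be the union of the elements meeting $\cU$. If $c_2$ is small, Lemma~\ref{lem:slow} shows that $R\approx R_0$ and $K^*\approx K_0^*$ on $\hat\cU$. With $s\approx\rho R_0$ it also shows that, for $0<\rho\le c_2$ and $x\in\cW\cap(\cN+\rho K_0^*)$,
\begin{equation}
\label{eq:compare}
K_0\subset C\bigl(K(x)+\rho R_0B\bigr),\qquad K(x)\subset C\bigl(K_0+\rho R_0B\bigr).
\end{equation}
Write $\tn v=\Norm{\nabla v}+\Norm v/R_0$ and $\sigma_0=\Norm\sigma_{\hat\cU}$. We shall prove that
\begin{equation}
\label{eq:local}
|\ell(v)|\lesssim\sigma_0\tn v\qquad\text{if }v\in H^1_0(\W),\ \ \supp v\subset x_0+\delta K^*(x_0).
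\end{equation}

This suffices. Take a maximal set of points $x_j\in\cW$ with $x_i-x_j\notin\frac\delta4K^*(x_j)$ for all $i\ne j$. By Lemma~\ref{lem:slow} the sets $x_j+\frac\delta2K^*(x_j)$ cover $\cW$. The corresponding sets $\hat\cU_j$ have bounded overlap. Indeed, if $x\in\hat\cU_j$, then $K^*(x_j)\approx K^*(x)$ and $x_j\in x+CK^*(x)$, so a comparison of volumes bounds the number of such $j$. Hence there is a partition of unity $\chi_j$ on $\cW$ with $\supp\chi_j\subset x_j+\delta K^*(x_j)$ and $|\nabla\chi_j|\lesssim1/R$. Apply \eqref{eq:local} to each $\chi_jv$, sum by the Cauchy--Schwarz inequality, and use \eqref{eq:hardyR}. This gives $(\mathrm P_k)$.

If $H_{k+1}(x_0)\ge C_1\delta R_0$ with $C_1$ large, then $H_{k+1}\ge\delta R_0$ on $\supp v$ by Lemma~\ref{lem:slow}, and \eqref{eq:local} follows from \eqref{eq:sigma}. So we assume from now on that
\begin{equation}
\label{eq:gap}
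h_{k+1}\lesssim\delta R_0 .
\end{equation}
For small $\delta$, (M3) then provides a box $Q$ for $T_0$ and $k$, with $r\approx1$. We use coordinates $x=(x',x'')\in\R^k\times\R^{d-k}$ along the frame of $T_0$, with origin at $x_Q$.

\Step2{Lipschitz fields along the long directions}
We construct fields $X_1,\dots,X_k$ on $\R^d$, with Lipschitz constant $O(1)$, such that
\begin{equation}
\label{eq:fields}
X_i=(h_ie_i,A_i),\qquad X_i(x)\in C_2K(x)\quad\text{for }x\in\cU .
\end{equation}
Let $x\in\cU$. By \eqref{eq:compare} and \eqref{eq:gap}, for $c_2$ small and $C_2$ large,
\[
C_2\,w(x,(\xi,0))\ge2\sum_{j\le k}h_j|\xi_j|,\qquad w(x,(0,\zeta))\lesssim R_0|\zeta| .
\]
So the slice $\{b:(h_ie_i,b)\in C_2K(x)\}$ is a nonempty compact convex set. By convex duality its support function is
\[
\zeta\longmapsto\min_{\xi\in\R^k}\bigl[C_2\,w(x,(\xi,\zeta))-h_i\xi_i\bigr].
\]
Comparison with $\xi=0$ shows that a minimiser has $h_k|\xi|\lesssim R_0|\zeta|$, hence $|\xi|\lesssim|\zeta|$. Since $w$ is Lipschitz in $x$, so is this support function, uniformly for $|\zeta|=1$.

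Let $A_i(x)$ be the Steiner point of the slice. It belongs to the slice, and it is $d-k$ times the mean over the unit sphere of $\zeta$ times the support function \cite{Schneider}. Thus $A_i$ is Lipschitz on $\cU$, and we take a Lipschitz extension to $\R^d$. From \eqref{eq:compare} and \eqref{eq:gap},
\begin{equation}
\label{eq:Asmall}
|A_i(x)|+H_{k+1}(x)\lesssim(\rho+\delta)R_0\qquad\text{for }x\in\cW\cap(\cN+\rho K_0^*),\ \ \rho\le c_2 .
\end{equation}

We also note that, for $x\in\cU$,
\begin{equation}
\label{eq:vertical}
(0,b)\in CK(x)\quad\Longrightarrow\quad|b|\lesssim H_{k+1}(x).
\end{equation}
Indeed $|b|\lesssim R_0\lesssim h_k$, and a bounded multiple of $K(x)$ contains $(0,b)$ and the vectors $h_k(e_i,A_i/h_i)$, where $|A_i|/h_i\lesssim1$. Hence $K(x)$ contains a centred $(k+1)$-dimensional ball of radius $c|b|$.

\Step3{moving the support to the centre of $Q$}
Let $s_0$ be the number that Lemma~\ref{lem:poly} provides for the fields $\sum_it_iX_i$ with $|t_i|\le1$. There are points $y_0=x_0,y_1,\dots,y_J=x_Q$ in $\cN$, with $J\lesssim1$, such that
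\[
(y_{j+1}-y_j)'=\frac{s_0}2\sum_{i\le k}t_ih_ie_i\ \text{ with }|t_i|\le1,
\qquad y_j+cK_0^*\subset\cW\ \text{ for }j\ge1 .
\]
To find them, subdivide finely a polygonal path from $x_0$ to $x_Q$ in $\cN_L(T_0)$. Then move each intermediate point a small fixed fraction of the way to $\bar x_{T_0}$. The points stay in $\cN$ by \eqref{eq:layer}. They have the required margin by convexity, because $d_\W(\bar x_{T_0})\gtrsim R_0$. Every point of $Q$, and in particular $x_Q$, has such a margin by (M3) and \eqref{eq:concave}.

Suppose that $v\in H^1_0(\W)$ is supported in $y_j+C\delta K_0^*$. Take $X=\sum_it_iX_i$ and $\varsigma_n=\frac{s_0}2(1+n\delta)$ for $n=0,\dots,m$. By \eqref{eq:gap} and \eqref{eq:Asmall}, each $\varPsi_{\varsigma_n}$ maps $\supp v$ into $y_{j+1}+C'\delta K_0^*$, which lies in $\W$ for small $\delta$. Choose $\gamma_n$ so that $\pi(0)=\sum_n\gamma_n\pi(\varsigma_n)$ for all polynomials of degree at most $m$, and put $\tilde v=\sum_n\gamma_n\,v\circ\varPsi_{\varsigma_n}^{-1}$. Lemma~\ref{lem:poly} gives
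\[
|\ell(v)-\ell(\tilde v)|\lesssim\sigma_0\tn v,\qquad\tn{\tilde v}\lesssim\tn v .
\]
After $J$ such moves, it remains to prove \eqref{eq:local} for $v$ supported in $C\delta K_0^*$.

\Step4{coordinates along the leaves}
Regard $Q$ as a subset of $\R^k$. A \emph{thin tube} is a set $Q\times\{|x''|\le C\delta R_0\}$. By the margin of $Q$, the set $Q\times\{|x''|\le cR_0\}$ lies in $\W\cap\cU$. It contains each of the finitely many thin tubes used below, and on it \eqref{eq:Asmall} reads
\begin{equation}
\label{eq:Atube}
|A_i(x)|+H_{k+1}(x)\lesssim|x''|+\delta R_0 .
\end{equation}
For $x'\in Q$, define $\varPhi(x',y)$ by starting at $(0,y)$ and following the flow of $X_i$ for the time $x_i/h_i$, for $i=1,\dots,k$ in turn. These times are $O(1)$, and the first $k$ coordinates of $\varPhi(x',y)$ are $x'$. By Gronwall's lemma and \eqref{eq:Atube}, $\varPhi$ and $\varPhi^{-1}$ map thin tubes into thin tubes, with Lipschitz constants $O(1)$. Write $\varPhi^{-1}(x)=(x',\lambda(x))$.

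By \eqref{eq:fields} the flow lines cross boundedly many layers. Suppose that $x,\tilde x$ lie in a thin tube and in touching elements. Then $(0,\lambda(x))$ and $(0,\lambda(\tilde x))$ are both within boundedly many layers of $x$, so \eqref{eq:vertical} gives
\begin{equation}
\label{eq:label}
|\lambda(x)-\lambda(\tilde x)|\lesssim H_{k+1}(x).
\end{equation}
Let $\mathcal H$ be the class of $H^1(\R^d)$ functions $\hat v(x',y)$ supported in a thin tube and in $\{x'\in\frac12Q\}$. For these put $\hat\ell(\hat v)=\ell(\hat v\circ\varPhi^{-1})$. Our test function corresponds to $v\circ\varPhi\in\mathcal H$.

\Step5{functions with vanishing moments}
Put $\xi_i=x_i/(rh_i)$, so that $Q$ becomes $[-1,1]^k$. We claim that for $\hat v\in\mathcal H$,
\begin{equation}
\label{eq:moments}
\int\hat v(x',y)\,\xi^\alpha\dd\xi=0\ \ \forall\,\alpha\in\{0,\dots,m\}^k,\ \text{a.e. }y
\quad\Longrightarrow\quad|\hat\ell(\hat v)|\lesssim\sigma_0\tn{\hat v}.
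\end{equation}

Fix $i\le k$ and any $\hat u\in\mathcal H$. Let $\tau_s\hat u(x',y)=\hat u(x'-sh_ie_i,y)$ and $\varPsi_s=\mathrm{id}+sX_i$, for $|s|\le s_1:=\min(s_0,r/4)$. At a point $x$, the functions $(\tau_s\hat u)\circ\varPhi^{-1}$ and $\hat u\circ\varPhi^{-1}\circ\varPsi_s^{-1}$ take the values
\[
\hat u\bigl(x'-sh_ie_i,\lambda(x)\bigr)\qquad\text{and}\qquad\hat u\bigl(x'-sh_ie_i,\lambda(\varPsi_s^{-1}x)\bigr).
\]
By \eqref{eq:layer} and \eqref{eq:label}, the two arguments differ by $O(H_{k+1}(x))$. They depend on $x$ through bi-Lipschitz maps. So \eqref{eq:hajlasz} bounds the norm $\mathsf N_{k+1}$ of the difference of the two functions by $C\Norm{\nabla\hat u}$. With \eqref{eq:sigma} and Lemma~\ref{lem:poly} we obtain a polynomial $\pi_{\hat u}$ of degree at most $m$ such that
\begin{equation}
\label{eq:shift}
|\hat\ell(\tau_s\hat u)-\pi_{\hat u}(s)|\lesssim\sigma_0\tn{\hat u}\qquad\text{for }|s|\le s_1 .
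\end{equation}

Fix $\beta_0,\dots,\beta_m\in C_c^\infty(-\frac14,\frac14)$ with $\int\beta_n(t)t^l\dd t=\delta_{nl}$ for $0\le l\le m$. Let $P_i\hat u=\sum_n\beta_n(\xi_i)\int\hat u\,\xi_i^n\dd\xi_i$. If $\hat v$ is as in \eqref{eq:moments}, then $P_k\cdots P_1\hat v=0$, whence
\[
\hat v=\sum_{i=1}^k\hat v_i,\qquad\hat v_i=(1-P_i)P_{i-1}\cdots P_1\hat v .
\]
The moments of $\hat v_i$ in the variable $x_i$ vanish up to order $m$. Repeated integration gives $\hat v_i=(h_i\partial_i)^{m+1}\hat u_i$ with $\hat u_i\in\mathcal H$. Since $R_0\lesssim h_i$, we have $\tn{\hat v_i}+\tn{\hat u_i}\lesssim\tn{\hat v}$.

Take $\varGamma\in C_c^\infty(-s_1,s_1)$ with $\int\varGamma\pi=\pi(0)$ for all polynomials of degree at most $m$. By \eqref{eq:shift}, up to errors $O(\sigma_0\tn{\hat v})$ in the first and third equalities,
\[
\hat\ell(\hat v_i)=\int\varGamma(s)\,\hat\ell(\tau_s\hat v_i)\dd s
=\int\varGamma^{(m+1)}(s)\,\hat\ell(\tau_s\hat u_i)\dd s
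=\int\varGamma^{(m+1)}\pi_{\hat u_i}=0 .
\]
This proves \eqref{eq:moments}.

\Step6{matching the moments}
Let $b_\alpha(x)=\prod_{i\le k}\beta_{\alpha_i}(\xi_i)$ and $W_\alpha=Ib_\alpha$. By (M2), $W_\alpha$ has Lipschitz constant $O(1/R_0)$. By (M3), $w(x,e_i)\le2\epsilon_0rh_i$ on $Q$ for $i\le k$. Since $w$ is Lipschitz, the elements meeting a thin tube have width at most $2\epsilon_0+O(\delta)$ in each variable $\xi_i$. Hence, in the tube,
\[
|W_\alpha-b_\alpha|\le C(d,p)\,\epsilon_0+O(\delta).
\]
We fix $\epsilon_0=\epsilon_0(d,p)$ so small that, for small $\delta$, two things hold there. First, $W_\alpha$ vanishes unless $x'\in\frac12Q$. Second, the matrix
\[
\mathsf G_{\gamma\alpha}(y)=\int_{[-1,1]^k}W_\alpha(\varPhi(x',y))\,\xi^\gamma\dd\xi
\]
is within $\frac12$ of the identity in operator norm. Its inverse is then bounded, with Lipschitz constant $O(1/R_0)$.

Let $(\psi_\alpha(y))_\alpha$ be $\mathsf G(y)^{-1}$ applied to the vector of moments of $v\circ\varPhi(\cdot,y)$. These functions are supported in $\{|y|\le C\delta R_0\}$, and
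\begin{equation}
\label{eq:psi}
|Q|^{1/2}\bigl(\Norm{\nabla\psi_\alpha}_{\R^{d-k}}+\Norm{\psi_\alpha}_{\R^{d-k}}/R_0\bigr)\lesssim\tn v .
\end{equation}
Put $v_\alpha=(\psi_\alpha\circ\lambda)W_\alpha$ in a thin tube containing the set where $x'\in Q$ and $\lambda\in\supp\psi_\alpha$, and $v_\alpha=0$ elsewhere. Then $\tn{v_\alpha}\lesssim\tn v$, and $(v-\sum_\alpha v_\alpha)\circ\varPhi\in\mathcal H$ has vanishing moments. By \eqref{eq:moments} it only remains to bound each $\ell(v_\alpha)$.

\Step7{Galerkin orthogonality}
Drop the index $\alpha$ from $\psi_\alpha$ and $b_\alpha$. Let $V$ be the continuous piecewise affine function with the nodal values
\[
V(z)=b(z)\,\bar\psi\bigl(\lambda(z),c_3H_{k+1}(z)\bigr)
\]
in a wider thin tube, and $V(z)=0$ elsewhere. By \eqref{eq:Atube}, if $c_3$ is small, these values vanish unless $z'\in\frac14Q$ and $|z''|\le C\delta R_0$, with $C$ independent of the width of that tube. The stars of such vertices lie in a thin tube, over $\frac12Q$. So, if the tube is wide enough, $V\in\V$ and the formula holds at all vertices of the elements on which $V$ or $v_\alpha$ is nonzero.

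Let $x$ lie in such an element. By \eqref{eq:label} we may apply \eqref{eq:avg} with $y_*=\lambda(x)$. Since
\[
V(x)-v_\alpha(x)=\sum_z\varphi_z(x)\,b(z)\Bigl[\bar\psi\bigl(\lambda(z),c_3H_{k+1}(z)\bigr)-\psi(\lambda(x))\Bigr],
\]
we get $|V-v_\alpha|\lesssim H_{k+1}\,(M\nabla\psi)\circ\lambda$. As $\lambda$ and $H_{k+1}$ are Lipschitz, \eqref{eq:avg} also bounds the difference quotients of $V$ along the edges. Then (M2) gives
\[
|\nabla V|\lesssim(M\nabla\psi+M\psi/R_0)\circ\lambda .
\]
We integrate in the coordinates $\varPhi$ and use \eqref{eq:psi} to obtain $\mathsf N_{k+1}(v_\alpha-V)\lesssim\tn v$. Finally $\ell(V)=0$, so \eqref{eq:sigma} yields
\[
|\ell(v_\alpha)|=|\ell(v_\alpha-V)|\lesssim\sigma_0\tn v .
\]
This proves \eqref{eq:local}, and with it the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:last} and Proposition~\ref{pro:step} give $(\mathrm P_1)$. Let $v\in H^1_0(\W)$, and put $\chi=\min\{1,(d_\W/H_1-1)_+\}$ and $\psi=\chi v$. By \eqref{eq:hardy},
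\[
\mathsf N_1(v-\psi)+\Norm{\nabla\psi}\lesssim\Norm{\nabla v}.
\]
Let $V$ be piecewise affine with nodal values $\bar\psi(z,c_4H_1(z))$. The function $\psi$ vanishes where $d_\W\le H_1$, and $H_1$ is Lipschitz. So $V\in\V$ if $c_4$ is small. Every element has diameter $O(H_1)$, so \eqref{eq:avg} and (M2) give $|\nabla V|+|\psi-V|/H_1\lesssim M\nabla\psi$. Hence
\[
|\ell(v)|=|\ell(v-V)|\lesssim\eta\,\mathsf N_1(v-V)\lesssim\eta\Norm{\nabla v}.\qedhere
\]
\end{proof}

\begin{Cor}[nonconvex domains]
\label{cor:nonconvex}
Let $\W$ be a Lipschitz polytope with a mesh satisfying (M1). Suppose that $\W$ is a finite union of convex polytopes $\W_j$, each the interior of a union of elements that form an admissible mesh, and that
\[
d_\W\le C\max_jd_j\ \text{ in }\W,\qquad d_j:=\dist(\cdot,\R^d\setminus\W_j).
\]
Then Theorem~\ref{thm:main} holds on $\W$, with a constant that also depends on $\W$ and the $\W_j$.
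\end{Cor}

\begin{proof}
The partition of unity $\chi_j=d_j/\sum_id_i$ has $|\nabla\chi_j|\le C/d_\W$. By Hardy's inequality on $\W$, we have $\chi_jv\in H^1_0(\W_j)$ and $\Norm{\nabla(\chi_jv)}\le C\Norm{\nabla v}$. Apply Theorem~\ref{thm:main} on each $\W_j$.
\end{proof}

An L-shaped prism is such a union of two boxes, and the Fichera corner of three. The results that follow hold on these domains too.

\section{The elliptic problem}
\label{sec:elliptic}

\begin{The}[ZZ estimates on anisotropic meshes]
\label{thm:poisson}
Let $f\in L_2(\W)$, let $u\in H^1_0(\W)$ solve $-\Delta u=f$, and let $U\in\V$ be its Galerkin approximation on an admissible mesh. Then
\begin{align}
\label{eq:upper}
\Norm{\nabla(u-U)}&\lesssim\cE[\nabla U]+\min\bigl\{\osc[f],\cE[\nabla u]\bigr\},\\
\label{eq:lower}
\cE[\nabla U]&\lesssim\Norm{\nabla(u-U)}+\cE[\nabla u].
\end{align}
For $p=1$ both bounds hold with $\Norm{\nabla U-G\nabla U}$ in place of $\cE[\nabla U]$. The upper bound then holds with any continuous piecewise affine field in place of $G\nabla U$.
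\end{The}

\begin{proof}
The functional $\ell(v)=(\nabla(u-U),\nabla v)$ vanishes on $\V$ and has norm $\Norm{\nabla(u-U)}$. Apply Theorem~\ref{thm:main} with $(q,g)=(\nabla U,f)$, and then with $(q,g)=(\nabla U-\nabla u,0)$. This gives \eqref{eq:upper}. The bound \eqref{eq:lower} is the triangle inequality for $\cE$. For $p=1$ use Lemma~\ref{lem:average}.
\end{proof}

\begin{Rem}[the additional terms]
The term $\osc[f]$ is computable, and \eqref{eq:upper} needs no regularity of $u$. If $f\in\PP_{p-1}$, the error is bounded by the ZZ estimator alone. For smooth $u$, the Bramble--Hilbert lemma on the rescaled stars gives
\[
\cE[\nabla u]^2\lesssim\sum_z\sum_{|\alpha|=p+1}h^{2\alpha}\Norm{\partial^\alpha\nabla u}_{\omega_z}^2 .
\]
Here $h^\alpha=\prod_ih_i^{\alpha_i}$, and the derivatives are taken in the frame of an element at $z$. This is one order higher, in the anisotropic scaling, than the a~priori bound \cite{Apel}, which has $|\alpha|=p$.
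\end{Rem}

\begin{Rem}[other equations]
Theorem~\ref{thm:main} does not require $q$ to be a gradient. It bounds the residual of any conforming Galerkin method for $-\dv a(x,u,\nabla u)=g(x,u,\nabla u)$ by the recovery misfit of the discrete flux and the oscillation of the discrete source, provided both are square integrable. For systems such as elasticity it applies row by row. An error bound follows whenever the residual controls the error, for example for strongly monotone operators.
\end{Rem}

\begin{Example}[the angle condition is needed]
We use the triangulations of Babu\v ska and Aziz \cite{BA}. Let $\W=(0,1)^2$, $p=1$ and $f=1$. Fix a small $h=1/n$, and let $b=1/n'\to0$. On the line $x_2=jb$ place vertices at the multiples of $h$ if $j$ is even. If $j$ is odd, place them at $0$, $1$ and the odd multiples of $h/2$. Join consecutive lines by a zigzag. These meshes satisfy (M1) and (M3) uniformly in $b$, while $\varLambda\approx1/b$.

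Suppose that $V\in\V$ has $\partial_2V=0$ on one strip. The projections of consecutive triangles onto the $x_1$ axis overlap, so $V$ is an affine function of $x_1$ there, and hence zero. By scaling and equivalence of norms, $\Norm V\le C_hb\Norm{\partial_2V}$ for all $V\in\V$. From $\Norm{\nabla U}^2=(1,U)$ we get $\Norm{\nabla U}\le C_hb$. So the estimator is at most a multiple of $b$ and $\osc[f]=0$, whereas the error tends to $\Norm{\nabla u}>0$. The constant in \eqref{eq:intro} must therefore grow at least linearly with $\varLambda$.
\end{Example}

\section{Fully discrete scheme}
\label{sec:heat}

We now return to the problem of \cite{LP}, with the elliptic bound proved rather than assumed.

\subsection{The scheme}
Let $u$ be the weak solution of $\partial_tu+\cA u=f$ on $(0,t_N)$, where $\cA=-\Delta$, $u(0)\in L_2(\W)$ and $f\in L_2(0,t_N;L_2(\W))$. Let $0=t_0<\dots<t_N$ and $\tau_n=t_n-t_{n-1}$. Let $\V^n$ be finite element spaces on admissible meshes with common constants. The meshes need not be related to each other or to the timesteps.

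Let $\mathcal I^n$ be any transfer operator into $\V^n$, for instance the Lagrange interpolator, and let $f^n\in L_2(\W)$ approximate $f$ on $(t_{n-1},t_n)$. Given $U^0\in\V^0$, the backward Euler scheme defines $U^n\in\V^n$ by
\begin{equation}
\label{eq:euler}
(\nabla U^n,\nabla V)=(g^n,V)\quad\forall\,V\in\V^n,\qquad
g^n:=f^n-\frac{U^n-\mathcal I^nU^{n-1}}{\tau_n}.
\end{equation}
Let $U$ be the piecewise affine interpolant of the $U^n$ in time. We measure $e=u-U$ by
\[
\Norm e_X^2:=\Norm{e(t_N)}^2+\int_0^{t_N}\Norm{\nabla e}^2+\Norm{\partial_te}_{-1}^2\dd t .
\]

\begin{Defn}[error indicators]
With $\cE_n$ and $\osc_n$ taken on the $n$-th mesh, we define
\begin{description}
\item[recovery indicator] $\varepsilon_n=\cE_n[\nabla U^n]$, or $\varepsilon_n=\Norm{\nabla U^n-G\nabla U^n}$ if $p=1$;
\item[oscillation indicator] $o_n=\osc_n[g^n]$;
\item[time indicator] $\theta_n=\Norm{\nabla(U^n-U^{n-1})}/\sqrt3$;
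\item[mesh-change indicator] $\gamma_n=\tau_n^{-1}\Norm{\mathcal I^nU^{n-1}-U^{n-1}}_{-1}$;
\item[data indicator] $\beta_n^2=\tau_n^{-1}\int_{t_{n-1}}^{t_n}\Norm{f-f^n}_{-1}^2\dd t$.
\end{description}
\end{Defn}

\begin{The}[a~posteriori estimates for the fully discrete scheme]
\label{thm:heat}
With a constant $C$ depending only on $d,p,\kappa,\varLambda$ and $L$,
\[
\Norm e_X^2\le\Norm{e(0)}^2+\sum_{n=1}^N\tau_n\bigl(C(\varepsilon_n+o_n)+\theta_n+\gamma_n+\beta_n\bigr)^2
\]
and
\[
\sum_{n=1}^N\tau_n(\varepsilon_n^2+\theta_n^2)\le C\biggl(\Norm e_X^2+\sum_{n=1}^N\tau_n(\gamma_n^2+\beta_n^2)+\sum_{n=1}^N\int_{t_{n-1}}^{t_n}\cE_n[\nabla u]^2\dd t\biggr).
\]
\end{The}

\begin{proof}
We split the residual as in \cite{Verfurth}.

\Step1{error identity}
Let $\mathscr R=\partial_te+\cA e$. Expanding the square gives
\[
\int_0^{t_N}\Norm{\mathscr R}_{-1}^2\dd t=\Norm e_X^2-\Norm{e(0)}^2 .
\]
On $(t_{n-1},t_n)$, with $\ell^n=g^n-\cA U^n$, we have
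\begin{equation}
\label{eq:residual}
\mathscr R=\ell^n+\frac{t_n-t}{\tau_n}\cA(U^n-U^{n-1})-\frac{\mathcal I^nU^{n-1}-U^{n-1}}{\tau_n}+(f-f^n).
\end{equation}

\Step2{upper bound}
By \eqref{eq:euler}, $\ell^n$ vanishes on $\V^n$. Theorem~\ref{thm:main} and Lemma~\ref{lem:average} give $\Norm{\ell^n}_{-1}\lesssim\varepsilon_n+o_n$. The other three terms in \eqref{eq:residual} have root mean square norms $\theta_n$, $\gamma_n$ and $\beta_n$.

\Step3{lower bound}
In a Hilbert space, $\int_0^1\Norm{a+sb}^2\dd s\ge\Norm b^2/12$. Applied to the first two terms of \eqref{eq:residual}, this gives
\[
\tau_n\theta_n^2\lesssim\int_{t_{n-1}}^{t_n}\Norm{\mathscr R}_{-1}^2\dd t+\tau_n(\gamma_n^2+\beta_n^2).
\]
As in \eqref{eq:lower}, $\varepsilon_n\lesssim\Norm{\nabla e(t)}+\theta_n+\cE_n[\nabla u(t)]$ for almost every $t\in(t_{n-1},t_n)$. Square, integrate and sum over $n$.
\end{proof}

\begin{Rem}[computability]
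The indicator $o_n$ is computed from the discrete solution. It is the oscillation of $g^n$, which approximates $-\Delta u$; we claim no a~priori bound for it under arbitrary mesh changes. The negative norms in $\gamma_n$ and $\beta_n$ can be bounded by Poincar\'e's inequality, as in \cite{LP}.
\end{Rem}

\end{document}
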